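# Unsupervised Event Classification with All Click Correlators of a Gaussian Boson Sampler on a Classical Computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian boson sampling with threshold detectors has been proposed as a way to embed graphs of collision events for anomaly detection. That proposal keeps one click probability per node and uses a quantum routine to compare feature vectors. We show that the entire click distribution can be used instead, with no quantum device. For any complex-weighted graph on $m$ nodes and any fixed bound on the squeezing, each of the $2^m$ click correlators can be estimated classically to additive error $\epsilon$ in time $\mathrm{poly}(m,1/\epsilon)$. The guarantee holds for every interferometer and requires no photon loss. The distance of the resulting feature vector, of length $N=2^m$, from a background centroid can then be estimated in time $\mathrm{poly}(\log N,1/\epsilon)$, including the creation of the features. For bipartite graphs a correlator costs $\mathcal O(m^3+m^2/\epsilon^2)$ at any squeezing.

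## 1 Introduction

A model-independent search at the LHC learns what background events look like and flags the events that differ. When events are stored as weighted graphs, such a search needs an embedding of the graphs into a vector space and a way to measure distances there.

Blance and Spannowsky [1] proposed quantum methods for both steps. Building on Ref. [2], they encode each graph in a Gaussian boson sampling (GBS) device and record the click probability of each threshold detector. The anomaly score is the distance to the background centroid. They evaluate it with Q-means, at a cost of $\mathcal O(\log N)$ for a vector of length $N$ held in quantum memory. They report an AUC of 0.79, against 0.74 for an eigenvalue embedding. Simulation time limited them to six nodes.

Single-detector probabilities have a closed form, but the exact formula for a correlator of $j$ detectors has $2^j$ terms [3]. Any quantum advantage of the embedding must therefore come from statistics of many detectors, which have also been considered for graph classification [4].

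Existing classical results do not cover these statistics in general. Anand et al. [5] sample the collision-free GBS distribution of a graph by a method that needs non-negative weights. Lim and Oh [6] treat phase shifts and product observables of polynomial Hilbert–Schmidt norm. Seron et al. [7] treat linear functions of the photon numbers and leave non-linear statistics open. Kernel distances between photon-number distributions are also accessible [8], but a click is a non-linear function of the photon number. Dou et al. [9] treat general functions for Haar-random interferometers and leave the worst case open. Random interferometers with fixed loss can be simulated [10]. Phase-space simulations of click counts work well in practice [11], but we know of no polynomial worst-case bound for them.

An event graph dictates its interferometer, so a worst-case result is needed. We prove one for all click correlators at bounded squeezing. To our knowledge this was not known even for the parity of the total number of clicks. We define an easily computed number $E$ and show that the correlator has modulus at most $e^{-cE}$. When $E=\mathcal O(\log(1/\epsilon))$, we estimate it by a phase-space average followed by analytic continuation.

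A similar division into two cases is used for shallow qubit circuits [12], where it rests on bounded light cones. A dense graph has none. Our continuation follows Barvinok [13], and one step uses the beamsplitter symmetry behind Gaussianity tests [14].

Section 2 sets up the encoding. Sections 3 and 4 treat bipartite and general graphs. Section 5 constructs the anomaly score and Section 6 concludes. The longer proofs are in the appendices.

## 2 Analysis Setup

### 2.1 Encoding the Graphs

A graph is a complex symmetric $m\times m$ matrix $A$, scaled so that $\|A\|\le\lambda<1$. This bounds the squeezing parameters by $\tanh^{-1}\lambda$. We may take $\lambda\ge1/2$. The device prepares the normalised state
$$|G\rangle\propto\exp\Big(\tfrac12\sum_{ij}A_{ij}a_i^\dagger a_j^\dagger\Big)|0\rangle ,$$
and detector $i$ returns $k_i=\min(n_i,1)$. We want to estimate
$$F(z)=\langle G|O|G\rangle,\qquad O=\prod_i z_i^{k_i},\qquad |z_i|=1. \tag{1}$$
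The choices $z_i=\pm1$ give the $2^m$ click correlators, which determine the click distribution.

Constants $c,C>0$, and those implied by $\lesssim$, $\asymp$ and $\mathcal O$, depend only on $\lambda$. Real arithmetic, elementary functions and standard random variables have unit cost. Matrix factorisations cost $\mathcal O(m^3)$.

With $M_{ij}=\langle a_ia_j\rangle$ and $\mathcal N_{ij}=\langle a_j^\dagger a_i\rangle$,
$$Q=\begin{pmatrix}1+\mathcal N&M\\ \bar M&1+\bar{\mathcal N}\end{pmatrix}=\begin{pmatrix}1&-A\\-\bar A&1\end{pmatrix}^{-1}. \tag{2}$$
After a unitary change of basis in each mode, $V=2Q-1$ is the real covariance matrix of the quadratures. Its spectrum lies in $[\Lambda^{-1},\Lambda]$, where $\Lambda=(1+\lambda)/(1-\lambda)$.

For a set $s$ of at most eight modes, with complement $s^c$, define
$$\theta_s=\sum_{i\in s}|z_i-1|,\qquad d_s=\sum_{i\in s}\sum_j|M_{ij}|^2,\qquad \gamma_s=\|V_{s,s^c}\|_F^2 .$$
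We write $V_s$ and $Q_s$ for principal submatrices and $n_s$ for the photon number in $s$. Modes with $d_i=0$ are in the vacuum and are discarded. Since $A=M(1-\bar AA)$ and $\mathcal N=M\bar A$,
$$\gamma_s+\|V_s-1\|^2\lesssim d_s\lesssim1,\qquad \|V_i-1\|^2\lesssim d_i^2+|M_{ii}|^2. \tag{3}$$

Let $\Gamma(Z)$ denote the second quantisation of a matrix $Z$. The Husimi function of the reduced state gives
$$\rho_s=P_s\,e^{a^\dagger\mathsf Aa^\dagger/2}\,\Gamma(\mathsf B)\,e^{a\bar{\mathsf A}a/2},\qquad \mathcal A=\begin{pmatrix}\mathsf B&\mathsf A\\ \bar{\mathsf A}&\bar{\mathsf B}\end{pmatrix}=1-Q_s^{-1}, \tag{4}$$
with $P_s=(\det Q_s)^{-1/2}\asymp1$, $\mathsf B\ge0$ and $\|\mathcal A\|\le\lambda$. We will often use
$$\gamma_s\asymp\log\det V_s\asymp\Pr(n_s\text{ odd})\asymp\operatorname{tr}\mathsf B. \tag{5}$$

To see the first relation, put $X=V_{s,s^c}V_{s^c}^{-1}V_{s^c,s}$, so that $\operatorname{tr}X\asymp\gamma_s$. Purity means $V^{-1}=\Omega^TV\Omega$, with $\Omega$ the symplectic form. The Schur complement formula then gives $(\det V_s)^{-2}=\det(1-V_s^{-1}X)$, and $1-V_s^{-1}X$ has spectrum in $[\Lambda^{-2},1]$. The second relation follows from $\langle(-1)^{n_s}\rangle=(\det V_s)^{-1/2}$. For the third, write $V_s=(1+\mathcal A)(1-\mathcal A)^{-1}$ and scale $\mathsf B$ by $u\in[0,1]$. The log-determinant vanishes at $u=0$ and has derivative $2\operatorname{tr}[(1-\mathcal A_u^2)^{-1}(\mathsf B\oplus\bar{\mathsf B})]\asymp\operatorname{tr}\mathsf B$.

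### 2.2 Constructing the Blocks

The two halves of a two-mode squeezed state always click together, so their phases in Eq. (1) can cancel. To allow for this, call distinct nodes $i,j$ a *pair* if $|M_{ij}|^2>\frac12\max(d_i,d_j)$. Pairs are disjoint. The pairs and the remaining single nodes are the *blocks*. We assign them the weights
$$\begin{aligned}e_{\{i\}}&=\theta_i^2\,(d_i^2+|M_{ii}|^2),\\ e_s&=\theta_s^2d_s\gamma_s+|z_iz_j-1|^2d_s+\theta_i^2|\mathsf A_{ii}|^2+\theta_j^2|\mathsf A_{jj}|^2\qquad(s=\{i,j\}),\end{aligned} \tag{6}$$
and put $E=\sum_se_s$. Computing $E$ takes $\mathcal O(m^3)$ operations. Every block satisfies $\theta_s^2d_s\gamma_s\lesssim e_s$.

## 3 Click Correlators of Bipartite Graphs

We begin with a simple case, which adapts to qumodes the overlap-sampling method of Van den Nest and its use for graph-based forrelation by Bravyi et al. [15].

**Theorem 1.** *Let $A=\left(\begin{smallmatrix}0&W\\W^T&0\end{smallmatrix}\right)$ with $\|W\|<1$. Then $F(z)$ can be estimated to additive error $\epsilon$, with probability at least $2/3$, in expected time $\mathcal O(m^3+m^2/\epsilon^2)$. The implied constant is absolute.*

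*Proof.* Call the two sides $S$ and $T$. Let $\psi_S(\alpha,\beta)$ and $\psi_T(\alpha,\beta)$ be the coherent-state amplitudes of the unit vectors $O_S^\dagger G$ and $O_TG$. Under the Husimi distribution $|\psi_S|^2$, the ratio
$$\frac{\psi_T}{\psi_S}=\frac{\prod_{j\in T}\big[z_j+(1-z_j)e^{-\bar\beta_j(W^T\bar\alpha)_j}\big]}{\prod_{i\in S}\big[\bar z_i+(1-\bar z_i)e^{-\bar\alpha_i(W\bar\beta)_i}\big]}$$
has mean $F(z)$ and mean square modulus one.

The marginal of $\beta$ is unaffected by $O_S$ and is Gaussian. Given $\beta$, the modes of $S$ are independent, in the states $\bar z_i|w_i\rangle+(1-\bar z_i)\langle0|w_i\rangle|0\rangle$ with $w=W\bar\beta$. Each Husimi density is at most twice that of $|w_i\rangle$ plus eight times that of the vacuum. Rejection sampling therefore accepts with probability $1/10$. One sample costs $\mathcal O(m^2)$, and Chebyshev's inequality finishes the proof. ∎

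## 4 Click Correlators of General Graphs

The event graphs of Ref. [1] are complete, so Theorem 1 does not apply to them. Our main result does.

**Theorem 2.** *Fix $\lambda<1$. A randomised classical algorithm, given any complex symmetric $A$ with $\|A\|\le\lambda$, any phases $z$ and any $\epsilon\in(0,1/2)$, estimates $F(z)$ to additive error $\epsilon$ with probability at least $2/3$. It takes time $\mathcal O(m^3+m^2\epsilon^{-C(\lambda)})$.*

### 4.1 Discarding Small Correlators

The first ingredient, proved in Appendix C, tells us when zero is an accurate answer.

**Proposition 3.** $|F(z)|\le e^{-cE}$.

### 4.2 Constructing an Interpolation

The phase shifts $\prod_iz_i^{n_i}$ turn $G$ into a Gaussian state $G_z$ with matrix $(z_iA_{ij}z_j)$. The remaining factors $z_i^{k_i-n_i}$ act only on modes holding at least two photons. We attenuate them by defining
$$h_{z,t}(n)=z(1-t+t\bar z)^n+(1-z)(1-t)^n .$$
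This equals $1$ if $n\le1$, $z=1$ or $t=0$. At $t=1$ it equals $z^{\min(n,1)-n}$. On single nodes and pairs we set
$$Y_{\{i\},t}=h_{z_i,t}(n_i)-1,\qquad Y_{\{i,j\},t}=h_{z_j,t}(n_j)\big[h_{z_i,t}(n_i)-h_{\bar z_j,t}(n_j)\big]. \tag{7}$$
In both cases $1+Y_{s,1}=\prod_{i\in s}z_i^{k_i-n_i}$. For a constant integer $\ell\ge1$, let
$$\mu(t)=t^\ell\sum_s\langle Y_{s,t}\rangle,\qquad f(t)=e^{-\mu(t)}\langle G|\prod_s(1+t^\ell Y_{s,t})|G_z\rangle .$$
Then $F(z)=e^{\mu(1)}f(1)$, and $|e^{\mu(1)}|\le1$.

For small $t$ we can estimate $f(t)$ in phase space. The *symbol* $Y(x)$ of an operator is its expectation in the coherent state with quadrature means $x$, continued to complex $x$. Consider the functional $\omega(Y)=\langle G|Y|G_z\rangle/\langle G|G_z\rangle$. For symbols of small Gaussian growth, Wick's theorem gives $\omega(Y)=\mathbb E\,Y(x)$, where $x$ is a centred complex Gaussian vector with $\mathbb E\,xx^T=V_z-1$. The matrix $V_z$ is obtained from Eq. (2) by replacing $A$, but not $\bar A$, by $(z_iA_{ij}z_j)$.

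Split $V_z-1$ into its diagonal blocks $D_s$ and the remainder $J$. Given the Takagi factorisation $J=USU^T$, the *Takagi vector* of $J$ is $y=US^{1/2}\xi$, with $\xi$ real standard normal. It satisfies $\mathbb E\,yy^T=J$. Let $x_s$ be the Takagi vector of $D_s$, and put
$$w_{s,t}(y_s)=\mathbb E_{x_s}Y_{s,t}(y_s+x_s),\qquad \hat f(t)=e^{-\mu(t)}\langle G|G_z\rangle\prod_s\big(1+t^\ell w_{s,t}(y_s)\big). \tag{8}$$
Each $Y_{s,t}$ is a sum of boundedly many operators $\Gamma(Z)$, whose symbols are Gaussian. Hence $w_{s,t}$ and $\mu(t)$ have closed forms. After $\mathcal O(m^3)$ preprocessing, one sample of $\hat f(t)$ costs $\mathcal O(m^2)$. Appendix B proves the second ingredient.

**Proposition 4.** *There are constants $\ell$ and $\sigma>0$ with the following properties. On the set $\mathcal D$ of complex $t$ within $2\sigma$ of $[0,1]$, $f$ is analytic and $|f(t)|\le e^{CE}$. For $|t|\le\sigma$, we have $\mathbb E\hat f(t)=f(t)$ and $\mathbb E|\hat f(t)|^2\le e^{CE}$.*

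### 4.3 Estimating the Correlator

*Proof of Theorem 2.* Compute $E$. If $e^{-cE}\le\epsilon$, return zero. Otherwise $E\lesssim\log(1/\epsilon)$.

Let $\alpha=1-e^{-1/\sigma}$, $\beta=(1+\alpha)/(2\alpha)>1$ and $t(x)=-\sigma\log(1-\alpha x)$, so that $t(1)=1$. For $|x|\le\beta$,
$$-\sigma\log2\le\operatorname{Re}t(x)\le1+\sigma\log2,\qquad|\operatorname{Im}t(x)|\le\pi\sigma/2,$$
and hence $t(x)\in\mathcal D$. The Taylor coefficients of $f(t(x))$ therefore satisfy $|f_j|\le e^{CE}\beta^{-j}$. For some $j_*\lesssim\log(1/\epsilon)$, the sum $\sum_{j\le j_*}f_j$ is within $\epsilon/2$ of $f(1)$.

Draw $x$ uniformly from the circle $|x|=1/2$, on which $|t(x)|\le\sigma$. The variable
$$\hat f(t(x))\sum_{j=0}^{j_*}x^{-j}$$
has mean $\sum_{j\le j_*}f_j$ and second moment at most $4^{j_*+1}e^{CE}\le\epsilon^{-C}$. Average $\mathcal O(\epsilon^{-C-2})$ samples and multiply by $e^{\mu(1)}$. ∎

## 5 Anomaly Detection with the Full Click Distribution

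Let $F_A(T)=\langle(-1)^{\sum_{i\in T}k_i}\rangle$. Choose any distribution $\pi$ on subsets of nodes that can be sampled in time $\mathcal O(m^2)$. The feature vector of an event is
$$\mathbf v(A)=\big(\sqrt{\pi_T}\,F_A(T)\big)_{T\subseteq\{1,\dots,m\}},$$
of length $N=2^m$. This is a kernel mean embedding of the click distribution [16]. The anomaly score is $\|\mathbf v(A)-\mathbf c\|^2$, where $\mathbf c$ is the centroid of the background events $A_1,\dots,A_B$.

**Corollary 5.** *If all the matrices have norm at most $\lambda$, the score can be estimated classically to additive error $\epsilon$, with probability at least $2/3$, in time $\mathcal O(\epsilon^{-C}\log^3N)$. Given random access to the background events, the cost is independent of $B$.*

*Proof.* For $T\sim\pi$ and independent uniform indices $b,b'$, the score is the mean of
$$\big(F_A(T)-F_{A_b}(T)\big)\big(F_A(T)-F_{A_{b'}}(T)\big)\in[-4,4].$$
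Average $\mathcal O(\epsilon^{-2})$ such terms. Estimate each correlator to error $\epsilon/20$ by Theorem 2, taking medians of $\mathcal O(\log(1/\epsilon))$ runs. ∎

When an event has five matrices, as in Ref. [1], the five scores are added.

### 5.1 Scope and Scalability

If $\pi$ is supported on single nodes, we recover the features of Ref. [1] up to an affine rescaling. If $\pi$ has full support, $\mathbf v$ separates any two events with different click distributions.

The gain is strict already for six nodes. Scale $K_{3,3}$ and a union of three disjoint edges to the same mean photon number. Both graphs are bipartite and vertex-transitive, so every mode of either is in the same thermal state. Their single-detector features coincide. Yet the disjoint edges always give an even number of clicks, while $K_{3,3}$ gives the pattern $(2,0,0\,|\,1,1,0)$ with positive probability.

Theorem 2 also covers any joint probability of click counts in groups of detectors. By Fourier inversion, such a probability is an average of $F(z)$ times a phase. This includes the distribution of the total click number, which does not depend on how the nodes are ordered. Loss and thermal noise are covered too. A centred Gaussian state with $V\le\Lambda$ has a Gaussian purification with $V\le2\Lambda$ (Appendix C.3), and we set $z_i=1$ on the added modes.

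The exponent $C(\lambda)$ given by our proof is very large. Theorem 2 thus settles the scaling for general graphs, but does not provide a trigger-level implementation. We have run no simulations and make no claim about the AUC on a particular signal.

## 6 Conclusions

The photonic anomaly detector of Ref. [1] can be extended from $m$ click probabilities to all $2^m$ click correlators. The enlarged score is classically computable in time polylogarithmic in the length of the feature vector, for arbitrary signed or complex edge weights. At bounded squeezing, neither GBS nor Q-means can give a superpolynomial advantage in estimating it to additive error.

Our algorithm does not sample click patterns, so it is consistent with the conjectured hardness of GBS. General graphs with unbounded squeezing, and the number-resolved orbit features of Ref. [2], remain open.

## Appendix A: Product Bounds

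Let $y=(y_s)$ be a centred complex Gaussian vector whose blocks have at most 16 components. Let $\Sigma$ be the covariance of its real and imaginary parts, and put $\kappa_s=\operatorname{tr}\Sigma_{ss}$ and $\tilde\gamma_s=\sum_{s'}\|\Sigma_{ss'}\|_F^2$. Then $\kappa_s^2\lesssim\tilde\gamma_s$.

The Takagi vector of $J$ has $\mathbb E\,yy^\dagger=(JJ^\dagger)^{1/2}$. For it, $\|\Sigma\|\le\|J\|$ and $\tilde\gamma_s\lesssim\sum_{s'}\|J_{ss'}\|_F^2$.

**Lemma 6.** *Suppose $\mathbb E\,y_sy_s^T=0$. Let $r_s$ be even entire functions with $r_s(0)=0$ and $|r_s(y)|\le b_se^{\tau|y|^2}$, where $b_s\le1$. If $\tau\|\Sigma\|$ is below a small absolute constant, then*
$$\log\mathbb E\prod_s|1+r_s(y_s)|^2\lesssim\sum_s\tilde\gamma_s\big(\|\nabla^2r_s(0)\|^2+\tau^4b_s^2\kappa_s^2\big).$$

*Proof.* Rescale so that $\tau=1$. Fix a block, drop its index, and put $a=\|\nabla^2r(0)\|\lesssim b$. Cauchy's estimates and Taylor's theorem give
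$$\|\nabla^jr(y)\|\lesssim|y|^{2-j}(a+b|y|^2)e^{2|y|^2},\qquad j=0,1,2. \tag{9}$$
Wick's theorem gives $\mathbb E\,r=0$.

Let $R^2=1+\frac1{20}\log(1/b)$. On $|y|\le2R$, the function $r$ and its first two derivatives are bounded by an absolute constant. Take a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Define
$$\Phi_s(y)=\chi(|y|/R)\,(2\operatorname{Re}r+|r|^2)+5|y|^2\big(1-\chi(2|y|/R)\big).$$
This function is even, and its Hessian is bounded by an absolute constant. It also dominates $\log|1+r|^2$. For $|y|\le R$ this follows from $\log x\le x-1$. For $|y|\ge R$ it follows from $\Phi_s\ge5|y|^2-1\ge2\log(2e^{|y|^2})$.

Since $\kappa$ is small,
$$\Pr(|y|>R/2)\le2e^{-R^2/(16\kappa)}\lesssim b^4\kappa^8 .$$
Outside this event $\Phi_s=2\operatorname{Re}r+|r|^2$. Equation (9), with Cauchy–Schwarz on the event itself, gives
$$\mathbb E\,\Phi_s\lesssim\kappa^2(a^2+b^2\kappa^2),\qquad\mathbb E\|\nabla^2\Phi_s\|^2\lesssim a^2+b^2\kappa^2. \tag{10}$$

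Regard $\Phi=\sum_s\Phi_s(y_s)$ as a function of a real standard normal vector $\xi$. Its Hessian has norm at most $C\|\Sigma\|\le1/2$. The dual form of Talagrand's transport inequality [17] states that
$$\log\mathbb E\,e^{\Phi(\xi)}\le\mathbb E\sup_v\big[\Phi(\xi+v)-|v|^2/2\big].$$
The right side is at most $\mathbb E\Phi+\mathbb E|\nabla\Phi|^2$. Since $\nabla\Phi$ is odd, the Gaussian Poincaré inequality gives
$$\mathbb E|\nabla\Phi|^2\le\mathbb E\operatorname{tr}(H\Sigma H\Sigma)\le\mathbb E\|H\Sigma\|_F^2\le\sum_s\tilde\gamma_s\,\mathbb E\|\nabla^2\Phi_s\|^2,$$
where $H=\bigoplus_s\nabla^2\Phi_s$. Now use Eq. (10). ∎

Define $\eta_1$ by $e^{10\eta_1}\lambda=1$. Any centred Gaussian state on at most eight modes with $\Lambda^{-1}\le V_s\le\Lambda$ then has $\langle e^{8\eta_1n_s}\rangle\lesssim1$.

A *collision operator of size $(b,\eta)$* on $s$ commutes with $n_s$, vanishes for $n_s\le1$, and has norm at most $be^{\eta n}$ on the sector $n_s=n$. Its symbol is even and is $\mathcal O(|x|^4)$ at the origin.

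**Lemma 7.** *There are constants $q\ge1$ and $b_*>0$ with the following property. Let $Z_s\ge-1$ be Hermitian operators on disjoint sets of at most eight modes, and let $b_s\le b_*$.*

*(a) If each $Z_s$ commutes with $(-1)^{n_s}$ and $\|Z_s\|\le b_s$, then*
$$\log\Big\langle\prod_s(1+Z_s)\Big\rangle\le\sum_s\big(\langle Z_s\rangle+C\langle Z_s^2\rangle+Cb_s^2\gamma_s\big).$$

*(b) If each $Z_s$ is a collision operator of size $(b_s,\eta_1/q)$, then*
$$\log\Big\langle\prod_s(1+Z_s)\Big\rangle\le\sum_s\big(\langle Z_s\rangle+C\langle Z_s^2e^{\eta_1n_s}\rangle+Cb_s^2\gamma_sd_s\big).$$

*In addition,*
$$\langle e^{2\eta_1n_s}\mathbf 1_{n_s\ge2}\rangle\lesssim\|V_s-1\|^2. \tag{11}$$

*Proof.* Let $\rho_s(y)=\hat D(y)\rho_s\hat D(y)^{-1}$, where $\hat D$ is the displacement operator continued to complex $y$. Normal ordering gives $\|e^{\eta_1n_s}\hat D(y)e^{-2\eta_1n_s}\|\le e^{C|y|^2}$. Hence, for a constant $\tau$,
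$$\|e^{\eta_1n_s}\rho_s(y)e^{\eta_1n_s}\|_1\lesssim e^{\tau|y|^2}. \tag{12}$$
If $Z$ has norm at most $b$, or is a collision operator of size $(b,2\eta_1)$, then $w(y)=\operatorname{Tr}Z\rho_s(y)$ is entire and $|w(y)|\lesssim be^{\tau|y|^2}$.

This bound holds uniformly along the covariances $1+u(V_s-1)$, $u\in[0,1]$, where $w$ obeys the heat equation $\partial_uw=\frac12\nabla\cdot(V_s-1)\nabla w$. At $u=0$, $w$ is the symbol of $Z$. For a collision operator, integrating once and twice therefore gives
$$\|\nabla^2w(0)\|\lesssim b\|V_s-1\|,\qquad|w(0)|\lesssim b\|V_s-1\|^2. \tag{13}$$
This proves Eq. (11).

We now use the paving theorem of Marcus, Spielman and Srivastava [18]. For each $\varepsilon>0$, the indices of any zero-diagonal Hermitian matrix $H$ can be split into a number of classes depending only on $\varepsilon$, so that each class has a principal submatrix of norm at most $\varepsilon\|H\|$.

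Let $J$ be the part of $V$ connecting different sets $s$. Each fixed position within the blocks $J_{ss'}$ defines a zero-diagonal matrix indexed by the sets. Pave the Hermitian and anti-Hermitian parts of these boundedly many matrices, and take the common refinement. This gives a constant number $q$ of classes, on each of which $\tau\|J\|$ is small enough for Lemma 6.

The operators $1+Z_s$ are positive and commute, so Hölder's inequality gives
$$\Big\langle\prod_s(1+Z_s)\Big\rangle\le\prod_{\text{classes}}\Big\langle\prod_{s\in\text{class}}(1+Z_s)^q\Big\rangle^{1/q}.$$
The state of a class is $\mathbb E\bigotimes_s\rho_s(y_s)$, with $y$ the Takagi vector of its part of $J$. Indeed, the characteristic functions agree, and the average converges by Eq. (12).

Let $w_s$ correspond to $(1+Z_s)^q-1$, and put $r_s=(w_s-w_s(0))/(1+w_s(0))$. The expectation for the class is $\prod_s(1+w_s(0))\,\mathbb E\prod_s(1+r_s)$. For small $b_*$, Lemma 6 bounds the last factor and gives the terms containing $\gamma_s$. In case (b) we use Eqs. (13) and (3) here. The other terms come from $(1+Z)^q-1\le qZ+CZ^2(1+|Z|)^q$. ∎

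**Lemma 8.** *Let $\omega$ be the average of symbols over a Gaussian vector with $\mathbb E\,xx^T=\bigoplus_sD_s+J$, where $\|D_s\|\lesssim1$ and $J_{ss}=0$. Let $y$ be any centred Gaussian vector with $\mathbb E\,yy^T=J$ and $\|\Sigma\|\lesssim1$. Let $Y_s$ be collision operators with $|Y_s(x)|\le b_se^{\tau_*|x|^2}$, where $b_s$ and $\tau_*$ are below a small constant. With $x_s$ the Takagi vector of $D_s$, put $r_s(y_s)=\mathbb E_{x_s}Y_s(y_s+x_s)-\omega(Y_s)$. Then $\prod_s(1+r_s(y_s))$ has mean $\omega\big(\prod_s(1+Y_s-\omega(Y_s))\big)$, and*
$$\log\mathbb E\prod_s|1+r_s|^2\lesssim\sum_sb_s^2\tilde\gamma_s(\|D_s\|^2+\kappa_s^2).$$

*Proof.* The sum of $y$ and the independent vectors $x_s$ has the required covariance, which gives the mean. Also $|r_s(y)|\lesssim b_se^{2\tau_*|y|^2}$. Since the symbol vanishes to fourth order,
$$\|\nabla^2r_s(0)\|\lesssim b_s\,\mathbb E|x_s|^2e^{2\tau_*|x_s|^2}\lesssim b_s\|D_s\|.$$
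Apply Lemma 6. ∎

## Appendix B: The Interpolation

Fix $\eta=\eta_1/(100q)$.

**Lemma 9.** *For small $\sigma$ and $t\in\mathcal D$, the following hold with constants independent of $\sigma$.*

1. *$Y_{s,t}$ and $\partial_tY_{s,t}$ are collision operators of size $(C\theta_s,\eta)$.*
2. *If $|t|\le2\sigma$, then $|Y_{s,t}(x)|\lesssim\theta_se^{C\sigma|x|^2}$.*
3. *$\langle|Y_{s,t}|^2e^{3\eta_1n_s/2}\rangle\lesssim e_s$.*

*Proof.* The bases of the powers in $h_{z,t}$ have modulus at most $1+4\sigma$. Derivatives in $t$ and $\arg z$ cost only polynomial factors in $n$, and $Y_{s,t}=0$ when $z=1$ on $s$. This gives (1). For (2), each term $\Gamma(Z)$ of $Y_{s,t}$ has $Z-1=\mathcal O(|t|)$, and the derivatives of $Z$ in the angles are also $\mathcal O(|t|)$. Integrate in the angles from $z=1$.

For a single node, (3) follows from Eqs. (11) and (3). For a pair, split the bracket in Eq. (7) as
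$$\big[h_{z_i,t}(n_i)-h_{z_i,t}(n_j)\big]+\big[h_{z_i,t}(n_j)-h_{\bar z_j,t}(n_j)\big].$$
By Eq. (11), the second term contributes at most $C|z_iz_j-1|^2d_s$. The first contributes at most $C\theta_i^2p$, where
$$p=\langle e^{2\eta_1n_s}\mathbf 1_{n_i\ne n_j,\ n_s\ge2}\rangle\lesssim|\mathsf A_{ii}|^2+|\mathsf A_{jj}|^2+\|\mathsf A\|^2\|\mathsf B\|+\|\mathsf B\|^2. \tag{14}$$

To prove Eq. (14), note that by Eq. (4), $p/P_s$ is a power series with non-negative coefficients in the entries of $\mathsf A,\bar{\mathsf A},\mathsf B$. A monomial of degree zero in $\mathsf B$ contains a diagonal entry of both $\mathsf A$ and $\bar{\mathsf A}$, because $n_i\ne n_j$. A monomial of degree one in $\mathsf B$ contains an entry of each, because $n_s\ge2$. The series converges when $\mathsf A_{ij}=\lambda$ and all other entries of $\mathsf A,\mathsf B$ equal a small constant $c$. If those other entries have modulus at most $c$, termwise comparison gives Eq. (14). Otherwise its right side is bounded below by a constant, while $p\lesssim1$.

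Finally, $\|\mathsf A\|^2\lesssim d_s$, $\|\mathsf B\|\lesssim\gamma_s\lesssim d_s$ and $\theta_i\le\theta_j+|z_iz_j-1|$. Hence $\theta_i^2p\lesssim e_s$. ∎

*Proof of Proposition 4.* Analyticity follows from Lemma 9(1). Let $t_0\in[0,1]$ be the point nearest to $t\in\mathcal D$, and put $\Delta_s=t^\ell Y_{s,t}-t_0^\ell Y_{s,1}$. If $\ell\sigma\le1$, then $\Delta_s$ has size $(C\theta_s(\ell\sigma+1/\ell),\eta)$, because $t_0^\ell(1-t_0)\le1/\ell$. Since $|1+t_0^\ell Y_{s,1}|\le1$,
$$|1+t^\ell Y_{s,t}|^2\le1+Z_s,\qquad Z_s=2\operatorname{Re}\big[\bar\Delta_s(1+t_0^\ell Y_{s,1})\big]+|\Delta_s|^2 .$$
Choose $\ell$ large and then $\sigma$ small, so that Lemma 7(b) applies with $b_s\lesssim\theta_s$. Lemma 9(3) and the identity $2\operatorname{Re}Y_{s,1}=-|Y_{s,1}|^2$ give
$$\langle Z_s\rangle=2\operatorname{Re}\big(t^\ell\langle Y_{s,t}\rangle\big)+\mathcal O(e_s),\qquad\langle Z_s^2e^{\eta_1n_s}\rangle\lesssim e_s .$$
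By Cauchy–Schwarz, $|f(t)|^2\le e^{-2\operatorname{Re}\mu(t)}\langle\prod_s(1+Z_s)\rangle\le e^{CE}$.

Now let $|t|\le2\sigma$, and let $Q_z$ be the modified matrix (2). Both $Q_z$ and its inverse are bounded, and the entries of $Q_z^{-1}$ have moduli independent of $z$. With $\Pi_s$ the projection on a block, the identities
$$Q_z-1=(1-Q_z^{-1})Q_z,\qquad[\Pi_s,Q_z]=-Q_z[\Pi_s,Q_z^{-1}]Q_z \tag{15}$$
show that $\|D_s\|^2\lesssim d_s$ and $\tilde\gamma_s\lesssim\gamma_s$.

Write $\hat f(t)=p(t)\hat g(t)$, where $p(t)$ is Eq. (8) evaluated at $y=0$. For small $\sigma$, apply Lemma 8 to $t^\ell Y_{s,t}/(1+t^\ell w_{s,t}(0))$. It gives $\mathbb E|\hat g|^2\le e^{CE}$ and $f=pg$, where $g=\mathbb E\hat g$.

It remains to bound $p$. Both $p$ and $g$ are analytic, $g(0)=1$ and $|g|\le e^{CE}$. By Jensen's formula, the average of $\log^-|g|$ over $|t|=2\sigma$ is at most $CE$. On that circle $\log|p|\le CE+\log^-|g|$. The function $\log|p|$ is subharmonic and the Poisson kernel is at most $3$ for $|t|\le\sigma$. Thus $|p(t)|\le e^{C'E}$ there. ∎

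## Appendix C: Decay of the Correlators

We prove Proposition 3. Assume $F\ne0$ and put $L=\log(1/|F|)$. We must show that $E\lesssim L$.

### C.1 Local Tests

**Lemma 10.** *We have $\sum_i\theta_i^2|M_{ii}|^2\lesssim L$. For any family of disjoint two-element sets $s=\{i,j\}$,*
$$\sum_s\Big[\theta_i^2|\mathsf A_{ii}|^2+\theta_j^2|\mathsf A_{jj}|^2+|M_{ij}|^2\big(|z_iz_j-1|^2+\theta_s^2\gamma_s\big)\Big]\lesssim L.$$

*Proof.* On each of a family of disjoint sets $s$, choose distinct Fock states $n,n'$ of equal total parity. Let $T_s=e^{i\chi}|n\rangle\langle n'|+\text{h.c.}$, with $\chi$ chosen so that
$$\Delta_s:=\langle T_s\rangle-\langle O^\dagger T_sO\rangle=2|O(n)-O(n')|\,|\langle n|\rho_s|n'\rangle| .$$
Put $v_s=1$ for even states and $v_s=\gamma_s$ for odd states. The operator $T_s^2$ commutes with $O$, and Eq. (5) gives $\Delta_s+\langle T_s^2\rangle+\gamma_s\lesssim v_s$. Sets with $v_s=0$ can be omitted.

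Take $u_s=c\Delta_s/v_s$ and $P=\prod_se^{u_sT_s}$. Cauchy–Schwarz and Lemma 7(a) give
$$|F|^2\le\langle P^{-1}\rangle\langle O^\dagger PO\rangle\le\exp\sum_s(-u_s\Delta_s+Cu_s^2v_s).$$
For small $c$ it follows that $\sum_s\Delta_s^2/v_s\lesssim L$.

For one mode, the choice $n=2$, $n'=0$ has $\Delta_i\asymp\theta_i|M_{ii}|$. This proves the first claim. For two modes, label them $1,2$ so that $\mathsf B_{11}\ge\mathsf B_{22}$. Equation (4) gives five tests:

| $n,\ n'$ | $\lvert O(n)-O(n')\rvert$ | $\langle n\vert\rho_s\vert n'\rangle/P_s$ |
|---|---|---|
| $20,\ 00$ | $\theta_1$ | $\mathsf A_{11}/\sqrt2$ |
| $02,\ 00$ | $\theta_2$ | $\mathsf A_{22}/\sqrt2$ |
| $11,\ 00$ | $\lvert z_1z_2-1\rvert$ | $\mathsf A_{12}$ |
| $10,\ 01$ | $\lvert z_1-z_2\rvert$ | $\mathsf B_{12}$ |
| $21,\ 10$ | $\theta_2$ | $(2\mathsf A_{12}\mathsf B_{11}+\mathsf A_{11}\mathsf B_{21})/\sqrt2$ |

Let $I_s$ be the sum of the five values of $\Delta_s^2/v_s$, so that $\sum_sI_s\lesssim L$. We have $|\mathsf B_{21}|\le\mathsf B_{11}\asymp\gamma_s$. If $|\mathsf A_{12}|\ge|\mathsf A_{11}|$, the last test gives $\theta_2^2|\mathsf A_{12}|^2\gamma_s\lesssim I_s$. Otherwise the first gives $\theta_1^2|\mathsf A_{12}|^2\lesssim I_s$. Since $|\theta_1-\theta_2|\le|z_1z_2-1|$, the third test yields $\theta_s^2|\mathsf A_{12}|^2\gamma_s\lesssim I_s$ in both cases.

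It remains to replace $\mathsf A_{12}$ by $M_{12}$. Equation (4) implies $M_s=(1-\mathsf B)^{-1}\mathsf A(1+\bar{\mathcal N}_s)$. The commutator identity in Eq. (15), applied to $Q_s$, gives $|\mathcal N_{12}|\lesssim|\mathsf A_{12}|+|\mathsf B_{12}|$. Therefore
$$|M_{12}|\lesssim|\mathsf A_{12}|+(|\mathsf A_{11}|+|\mathsf A_{22}|)|\mathsf B_{12}| .$$
Multiplied by $\theta_s$, the last term is $\lesssim\theta_1|\mathsf A_{11}|+\theta_2|\mathsf A_{22}|+|z_1-z_2||\mathsf B_{12}|\lesssim\sqrt{I_s}$. As $|z_1z_2-1|\le\theta_s$, the claim follows. ∎

### C.2 Nodes with a Strong Edge

Let $\delta\le1/4$ be chosen at the end. No implied constant below depends on it. Call $i$ *diffuse* if $|M_{ij}|^2<\delta d_i$ for every $j$. A diffuse node is unpaired and has $\gamma_i\asymp d_i$. Write
$$E=E_1+E_2,\qquad E_2=\sum_{i\text{ diffuse}}\theta_i^2d_i^2 .$$
We claim that
$$E_1\lesssim L/\delta^2. \tag{16}$$

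Lemma 10 bounds all the terms $\theta_i^2|M_{ii}|^2$. It also bounds the weights of the pairs, for which $|M_{ij}|^2\ge d_s/4$.

Each remaining node $i$ is unpaired and has a target $j$ with $|M_{ij}|^2\ge\delta d_i$. If $j=i$, then $\theta_i^2d_i^2\lesssim\theta_i^2|M_{ii}|^2/\delta$. Among the other nodes with a given target $j$, the values $d_i$ sum to at most $d_j/\delta$. Select the node $i$ among them with the largest $\theta_i^2d_i$. Their total contribution is then at most $\theta_i^2|M_{ij}|^2d_j/\delta^2$. Since $\{i,j\}$ is not a pair,
$$d_j/2\le d_i+d_j-2|M_{ij}|^2\lesssim\gamma_{\{i,j\}}+|M_{ii}|^2+|M_{jj}|^2 .$$
The selected edges form a graph of degree at most two, which splits into three matchings. Apply Lemma 10 to each, using $\theta_i\le\theta_j+|z_iz_j-1|$ for the last term. This proves Eq. (16).

### C.3 Random Cuts

Assign each block independently and uniformly to a side $S$ or $T$. For operators $X$ on $S$ and $X'$ on $T$, Cauchy–Schwarz in the Schmidt basis gives
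$$|\langle X\otimes X'\rangle|^2\le\operatorname{Tr}\big(\sqrt{\rho_S}X\sqrt{\rho_S}X^\dagger\big)\operatorname{Tr}\big(\sqrt{\rho_T}X'\sqrt{\rho_T}X'^\dagger\big). \tag{17}$$
The first factor is the expectation of $X\otimes\bar X$ in the purification $\sum_n\sqrt{\rho_S}|n\rangle\otimes|n\rangle$ on $S$ and a copy $S'$. By Williamson's theorem this state is Gaussian. Both diagonal blocks of its covariance are at most $\Lambda$, so the covariance is at most $2\Lambda$. Equation (5) and Lemma 10 therefore apply to it.

For quadratures $x_a,x_b$ of $S$, put $(K_S)_{ab}=\operatorname{Tr}(\sqrt{\rho_S}x_a\sqrt{\rho_S}x_b)$, and let $K=K_S\oplus K_T$. Up to the signs of momenta, $K_S$ is the covariance between $S$ and $S'$. Thus $\|K\|\lesssim1$. Purification does not change $\rho_s$, so by Eq. (5) the rows of $K$ in block $s$ have squared norm $\lesssim\gamma_s$.

Let $J^{\rm cut}$ be the part of $V$ connecting $S$ and $T$. Equation (17) for linear operators gives $K\pm J^{\rm cut}\ge0$. Averaging over cuts, define $y$ to have independent real and imaginary parts with covariances $\mathbb E(K+J^{\rm cut})$ and $\mathbb E(K-J^{\rm cut})$. Then $\mathbb E\,yy^T=2\,\mathbb EJ^{\rm cut}$ is the off-block part of $V$, and
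$$\|\Sigma\|\lesssim1,\qquad\tilde\gamma_s\lesssim\gamma_s,\qquad\kappa_s=2\,\mathbb E\operatorname{tr}K_{ss}\gtrsim\gamma_s. \tag{18}$$
The last bound uses $V_{ST}V_{TS}\le\|K_T\|K_S$, again from Eq. (17).

Now take $X\otimes X'=O$. Each factor in Eq. (17) is at most one, so each is at least $|F|^2$. The first is a correlator of the form (1) in the purified state, with phases $z_i$ and $\bar z_i$. In that state $\langle a_ia_{i'}\rangle=\frac14\operatorname{tr}K_{ii}$. Apply Lemma 10 to the sets $\{i,i'\}$, for both sides of the cut. It gives
$$\sum_i\theta_i^2(\operatorname{tr}K_{ii})^2m_i\lesssim L,$$
where $m_i$ is the sum of $|M_{ij}|^2$ over the nodes $j\ne i$ on the side of $i$.

For a diffuse node, $m_i$ has mean at least $3d_i/8$ and variance at most $\delta d_i^2/2$. Hence $\Pr(m_i<d_i/4)\lesssim\delta$. On that event we use $(\operatorname{tr}K_{ii})^2\lesssim d_i$. Averaging over cuts gives
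$$\sum_{i\text{ diffuse}}\theta_i^2d_i\kappa_i^2\lesssim L+\delta E_2. \tag{19}$$

### C.4 Four Copies

Copies of $G$ are invariant under any real rotation that mixes the copies in the same way in every mode. Rotate two copies of $\psi=OG$ by a small angle $\varphi$, and let $\varrho$ be the reduced state of the first. Then $|F|^4\le\langle G|\varrho|G\rangle$, so $|F|^8\le\operatorname{Tr}\varrho^2$.

Let $U$ apply this rotation to copies $(1,2)$ and $(3,4)$, and let $S_{13}$ swap copies 1 and 3. The purity is the expectation of $\mathcal R=S_{13}U^{-1}S_{13}U$ in $\psi^{\otimes4}$. The operator $\mathcal R$ is a real rotation of the four copies, with matrix $1+\varphi\mathcal J+\mathcal O(\varphi^2)$ for a fixed antisymmetric $\mathcal J\ne0$. It factorises over blocks, and it commutes with the phase shifts $z_i^{n_i}$ applied to all four copies.

Let $H_{s,t}=(1+Y_{s,t})^{\otimes4}$, and let $H^\sharp_{s,t}$ be the same operator with $z$ replaced by $\bar z$. Put
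$$X_{s,t}=H^\sharp_{s,t}\big(\mathcal RH_{s,t}\mathcal R^{-1}-H_{s,t}\big),\qquad W_s=1+X_{s,1}.$$
Since $H^\sharp_{s,1}=H_{s,1}^\dagger$, each $W_s$ is unitary. With expectations now taken in $G^{\otimes4}$,
$$|F|^8\le\Big\langle\prod_sW_s\Big\rangle. \tag{20}$$
The operator $X_{s,t}$ vanishes when $\varphi=0$ and when $z=1$ on $s$. As in Lemma 9, it is a collision operator of size $(C\varphi\theta_s,9\eta)$. For $|t|\le2\sigma$ its symbol is $\lesssim\varphi\theta_se^{C\sigma|x|^2}$. We take the constant $\sigma$ small enough for Lemma 8.

Let $i$ be diffuse, and let $\Pi_2$ project on two photons in its four copies. By Eqs. (4) and (5), $\Pi_2\rho_i^{\otimes4}\Pi_2\ge cd_i^2\Pi_2$. On this sector $H_{i,1}=1+(\bar z_i-1)\Pi$, where $\Pi$ projects on both photons being in the same copy. The rotation moves some such state out of the range of $\Pi$ with amplitude $\asymp\varphi$. So $\|(W_i-1)\Pi_2\|\gtrsim\varphi\theta_i$. Keeping the vacuum and two-photon contributions to the variance of $W_i$,
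$$1-|\langle W_i\rangle|^2\gtrsim|1-\langle W_i\rangle|^2+d_i^2\|(W_i-\langle W_i\rangle)\Pi_2\|^2\gtrsim\varphi^2\theta_i^2d_i^2 .$$
Define
$$X_s'=\frac{u\,X_{s,t}}{\varphi\langle W_s\rangle},\qquad\Psi(u,t)=\Big\langle\prod_s(1+X_s'-\langle X_s'\rangle)\Big\rangle .$$
Then Eq. (20) gives
$$e^{-8L}\le e^{-c\varphi^2E_2}\,|\Psi(\varphi,1)|. \tag{21}$$

We bound $\Psi$ in two ways for $|u|\le u_*$, a small constant. For $|t|\le\sigma$, apply Lemma 8 with four independent copies of the vector $y$ from Section C.3. A non-diffuse block contributes $\lesssim e_s$. By Eqs. (3) and (18), a diffuse node contributes $\lesssim\theta_i^2(|M_{ii}|^2+d_i\kappa_i^2)$. Equation (19) then gives
$$\log|\Psi(u,t)|\le C(\delta E_2+E_1+L),\qquad|t|\le\sigma. \tag{22}$$

For any $t\in\mathcal D$, put $B_s=1+X_s'/(1-\langle X_s'\rangle)$. By Cauchy–Schwarz,
$$|\Psi|^2\le\prod_s|1-\langle X'_s\rangle|^2\,\Big\langle\prod_sB_s^\dagger B_s\Big\rangle .$$
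Apply Lemma 7(b) to $Z_s=B_s^\dagger B_s-1$. The terms linear in $\langle X_s'\rangle$ cancel. What remains of block $s$ in the exponent is at most a constant times
$$|u|^2\theta_s^2\gamma_sd_s+\|e^{(\eta_1/2+9\eta)n_s}X_s'G^{\otimes4}\|^2+\|e^{\eta_1n_s/2}X_s'^\dagger G^{\otimes4}\|^2 .$$
For a diffuse node this is $\lesssim|u|^2e_s$, by Eqs. (11) and (3). For any other block, expand $X_{s,t}$ and its adjoint into non-empty products of operators $Y_{s,t}$, possibly with conjugated parameters or rotated by $\mathcal R$. Bound the rightmost factor by Lemma 9(3), using $\mathcal RG^{\otimes4}=G^{\otimes4}$, and the other factors by Lemma 9(1). The block then contributes $\lesssim|u|^2e_s/\varphi^2$. Thus
$$\log|\Psi(u,t)|\le C|u|^2(E_2+E_1/\varphi^2),\qquad t\in\mathcal D. \tag{23}$$

We interpolate between these bounds on the rectangle $0\le\operatorname{Re}t\le1+\sigma$, $|\operatorname{Im}t|\le\sigma$. The function
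$$\zeta(t)=\frac{\sinh[\pi(1+\sigma-t)/(2\sigma)]}{\sinh[\pi(1+\sigma)/(2\sigma)]}$$
has real part in $[0,1]$ on the left edge and zero on the other three. Let $\nu=\zeta(1)\in(0,1)$, and choose
$$u(t)=u_*\delta^{(1-\zeta(t))/2},\qquad\varphi=u(1)=u_*\delta^{(1-\nu)/2}.$$
On the left edge $|u(t)|\le u_*$ and Eq. (22) applies. On the other edges $|u(t)|^2=u_*^2\delta\le\varphi^2$, so Eq. (23) gives the same bound. The maximum principle for $\Psi(u(t),t)$ yields
$$\log|\Psi(\varphi,1)|\le C(\delta E_2+E_1+L).$$
Together with Eqs. (21) and (16), this gives
$$c\,\delta^{1-\nu}E_2\le C\delta E_2+CL/\delta^2 .$$
The constants $c$, $C$ and $\nu>0$ do not depend on $\delta$. Fixing $\delta$ small enough gives $E_2\lesssim L$. With Eq. (16), $E\lesssim L$. ∎
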